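\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\intO}{\int_\Omega}
\newcommand{\pa}{\partial}
\newcommand{\Tm}{T_{\max}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of boundedness in a chemotaxis-haptotaxis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Neumann problem for
\begin{equation*}
\left\{
\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),\\
v_t=\Delta v-v+u,\\
w_t=-vw
\end{array}
\right.\tag{$\star$}
\end{equation*}
in a smoothly bounded domain $\Om\subset\mathbb{R}^N$. Cao proved for $N=3$ that solutions of ($\star$) are global and bounded when $\chi/\mu$ lies below a threshold which depends only on $\Om$. We give a short proof of this theorem, valid for every $N$. It consists of one space-time integral estimate and the substitution $y=ue^{-(\chi v+\xi w)/2}$, which removes both taxis terms and turns $y$ into a subsolution of a linear heat equation. The argument needs no Moser iteration, no bootstrap of exponents and no bound for $\nabla v$.
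\end{abstract}

\section{Introduction}

Cells which climb the gradient of a substance that they secrete can aggregate. In the Keller-Segel model \cite{KS} of this mechanism, called chemotaxis, aggregation may end in blow-up \cite{W13}. Chaplain and Lolas \cite{CL} combined chemotaxis with logistic growth and with haptotaxis, the movement along the gradient of an immobile substance, in order to describe the invasion of tissue by a tumor. If the tissue does not regenerate, their model reads
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w), & x\in\Om,\ t>0,\\[3pt]
v_t=\Delta v-v+u, & x\in\Om,\ t>0,\\[3pt]
w_t=-vw, & x\in\Om,\ t>0,\\[3pt]
\pa_\nu u-\chi u\,\pa_\nu v-\xi u\,\pa_\nu w=\pa_\nu v=0, & x\in\pa\Om,\ t>0,\\[3pt]
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), & x\in\Om.
\end{array}
\right.
\end{equation}
The unknowns are the cell density $u$, the concentration $v$ of a matrix-degrading enzyme, and the density $w$ of the extracellular matrix.

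For $w\equiv0$, a large value of $\mu$ is known to enforce boundedness \cite{TeW,W10}. In convex domains it suffices that $\mu>N\chi/4$, by a comparison argument for $u+\frac\chi2|\nabla v|^2$ which is due to Winkler \cite{W10} and was recently extended to unequal diffusivities by Jiang \cite{J}. That argument does not carry over directly to \eqref{sys}, because nothing in it compensates for the drift $\xi\nabla w\cdot\nabla u$.

For nontrivial $w$, Tao and Winkler \cite{TW14} treated the version of \eqref{sys} with an elliptic equation for $v$ by means of a one-sided bound for $\Delta w$. Tao \cite{T} proved boundedness in \eqref{sys} for $N=2$ and all $\mu>0$. The three-dimensional result for small $\chi/\mu$ is due to Cao \cite{C}. Her proof starts from mass estimates and uses maximal Sobolev regularity twice, passing through the chain
\[
v\in L^{p_1+1},\qquad u\in L^{p_1},\qquad v\in L^\infty,\qquad u\in L^{p_2},\qquad \nabla v\in L^\infty
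\]
with $\frac32<p_1<2$ and $p_2>3$. It ends with a Moser iteration, which is needed there because $\nabla w$ depends on the whole history of $v$. Higher dimensions were studied in \cite{WK,ZK,LZ}. Liu and Zheng \cite{LZ} cover all $N$, again by successive $L^p$ estimates and a Moser iteration, under a condition on $\mu$ which also involves $\xi$ and the initial data.

The aim of this note is to replace this scheme by a direct argument. We assume that
\begin{equation}\label{data}
\left\{
\begin{array}{l}
u_0\in C^0(\bar\Om),\quad v_0\in W^{1,\infty}(\Om),\quad w_0\in C^{2,\alpha}(\bar\Om)\ \text{ for some }\alpha\in(0,1),\\[3pt]
u_0,v_0,w_0\ge0\ \text{ in }\Om,\qquad \pa_\nu w_0=0\ \text{ on }\pa\Om,
\end{array}
\right.
\end{equation}
and prove the following statement, which for $N=3$ is \cite[Theorem 1]{C}.

\begin{thm}\label{main}
Let $N\ge1$ and let $\Om\subset\mathbb{R}^N$ be a bounded domain with smooth boundary. There is $\theta_0>0$, depending only on $\Om$, with the following property. If $\chi,\xi,\mu>0$ satisfy $\chi/\mu<\theta_0$, then for all initial data as in \eqref{data} the problem \eqref{sys} has a unique global classical solution, and $u$, $v$ and $w$ are bounded in $\Om\times(0,\infty)$.
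\end{thm}

\begin{remark}
Uniqueness refers to the regularity class in Lemma \ref{local}, which is that of \cite{C}. The number $\theta_0$ is the reciprocal of one maximal regularity constant, and we make no attempt to optimize it.
\end{remark}

The proof rests on two observations.
\begin{itemize}
\item Haptotaxis enters the estimates only through the product $vw$, and this product is a time derivative: $vw=-w_t$. An integration by parts in time shows that $vw$ is of lower order than $u$ (Lemma \ref{vw}). Hence the exponent that is finally needed can be reached at once, with no previous information on the solution, not even on its mass.
\item With $\Phi=\chi v+\xi w$, the function $y=ue^{-\Phi/2}$ solves an equation without drift, in which $\nabla\Phi$ occurs only in the favorable term $-\frac14|\nabla\Phi|^2y$. The logistic term then makes $y$ a subsolution of a linear heat equation whose source has already been estimated (Lemma \ref{sup}).
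\end{itemize}

The other ingredients are known. The one-sided bound for $\Delta w$ comes from \cite{TW14,T}. The combination of $L^p$ testing with exponentially weighted maximal regularity comes from \cite{C}; see also \cite{YCJZ}. The substitution is the classical passage from a Fokker-Planck operator to a Schr\"odinger operator \cite{R}. It differs by the factor $\frac12$ from the substitution $ue^{-\xi w}$ customary in haptotaxis, which leaves a drift. The function $e^{-\chi v/2}$ also appears in \cite{J}, where it serves to prove H\"older continuity of $v$. We have not seen the two observations above used for \eqref{sys} before.

\section{Preliminaries}

We begin with the standard local theory; compare \cite[Lemma 2.1]{TW11} and \cite[Lemma 2.4]{LZ}. Since the hypotheses on the data vary in the literature, we recall the usual fixed point proof in the Appendix.

\begin{lem}\label{local}
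Let $\chi,\xi,\mu>0$ and $r\in(\max\{N,2\},\infty)$, and assume \eqref{data}. Then \eqref{sys} has a unique maximal classical solution, defined up to some $\Tm\in(0,\infty]$, with
\begin{gather*}
u,v\in C^0(\bar\Om\times[0,\Tm))\cap C^{2,1}(\bar\Om\times(0,\Tm)),\\
v\in L^\infty_{loc}([0,\Tm);W^{1,r}(\Om)),\qquad w\in C^{2,1}(\bar\Om\times[0,\Tm)).
\end{gather*}
It satisfies $u,v\ge0$ and $0\le w\le w_0$, and $\pa_\nu u=\pa_\nu v=\pa_\nu w=0$ on $\pa\Om\times(0,\Tm)$. If $\Tm<\infty$, then $u$ is unbounded in $\Om\times(0,\Tm)$.
\end{lem}

The solution is bounded on $\bar\Om\times[0,s_0]$ for any $s_0\in(0,\Tm)$, and the system is autonomous. We therefore move the origin of time to $s_0$. In the rest of this section and in Section 3, the functions $u,v,w$ thus belong to $C^{2,1}(\bar\Om\times[0,\Tm))$ and satisfy the Neumann condition up to $t=0$, and $u_0,v_0,w_0$ denote their new initial values. The letter $C$ stands for constants which may depend on $\Om$, the parameters and the data, but never on time.

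The next lemma is the estimate of \cite{TW14,T}. To allow zeros of $w_0$, we include a version of Glaeser's inequality \cite{G} for functions with vanishing normal derivative.

\begin{lem}\label{deltaw}
There is $K>0$ such that $-\Delta w\le vw+K$ in $\Om\times(0,\Tm)$.
\end{lem}

\begin{proof}
Fix $L>2\max|D^2w_0|$, and let $x_0$ maximize $|\nabla w_0|^2-Lw_0$ over $\bar\Om$. At $x_0$ the derivative of this function in the direction $\nabla w_0$ vanishes. This holds also if $x_0\in\pa\Om$, because $\nabla w_0$ is tangential there. Thus $2\nabla w_0\cdot D^2w_0\nabla w_0=L|\nabla w_0|^2$ at $x_0$, which forces $\nabla w_0(x_0)=0$. The maximum is therefore nonpositive, that is, $|\nabla w_0|^2\le Lw_0$ in $\bar\Om$.

Let $V=\int_0^tv\,ds$, so that $w=w_0e^{-V}$. By the above, $2\nabla w_0\cdot\nabla V\le L+w_0|\nabla V|^2$. Integrating the second equation of \eqref{sys} in time gives $\Delta V=v-v_0+V-\int_0^tu\,ds\le v+V$. Hence
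\[
-\Delta w=e^{-V}\big(-\Delta w_0+2\nabla w_0\cdot\nabla V-w_0|\nabla V|^2+w_0\Delta V\big)
\le e^{-V}\big(|\Delta w_0|+L+w_0V\big)+vw.
\]
The claim follows since $e^{-V}\le1$ and $Ve^{-V}\le1$.
\end{proof}

We work with a single exponent and a single family of norms:
\[
q:=N+3,\qquad [f]_T:=\Big(\int_0^T\!\!\intO e^{t-T}|f|^q\,dx\,dt\Big)^{1/q}\quad\text{for } T\in(0,\Tm).
\]
Note that $[1]_T\le|\Om|^{1/q}$ for all $T$.

Two facts on the linear heat equation will be used. The first is the smoothing estimate for the Neumann heat semigroup (see \cite[Lemma 1.3]{W10b}),
\begin{equation}\label{heat}
\|e^{\sigma\Delta}\varphi\|_{L^\infty(\Om)}\le C\big(1+\sigma^{-N/q}\big)\|\varphi\|_{L^{q/2}(\Om)}\qquad\text{for all }\sigma>0,\ \varphi\in L^{q/2}(\Om).
\end{equation}
The second is maximal Sobolev regularity \cite[Theorem 3.1]{HP}. For $\lambda>0$ there is $c=c(\Om,q,\lambda)>0$ such that for all $T>0$ and all $\varphi\in C^{2,1}(\bar\Om\times[0,T])$ with $\pa_\nu\varphi=0$ on $\pa\Om$ and $\varphi(\cdot,0)=0$,
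\begin{equation}\label{mr}
\|\varphi\|+\|\varphi_t\|+\|\Delta\varphi\|\le c\,\|\varphi_t-\Delta\varphi+\lambda\varphi\|,
\end{equation}
where the norms are those of $L^q(\Om\times(0,T))$.

\begin{lem}\label{maxreg}
There is $C_\Om>0$, depending only on $\Om$, such that
\[
[v]_T+[v_t]_T+[\Delta v]_T\le C_\Om[u]_T+C\qquad\text{for all }T\in(0,\Tm).
\]
\end{lem}

\begin{proof}
Apply \eqref{mr} with $\lambda=1-\frac1q$ to $\varphi=e^{(t-T)/q}(v-v_0)$. Since
\[
\varphi_t-\Delta\varphi+\lambda\varphi=e^{(t-T)/q}(u+\Delta v_0-v_0)\qquad\text{and}\qquad e^{(t-T)/q}v_t=\varphi_t-\tfrac1q\varphi,
\]
the assertion holds with $C_\Om=2c$.
\end{proof}

\section{Boundedness}

We put $\theta_0:=1/C_\Om$ and $\Phi:=\chi v+\xi w\ge0$. The first equation of \eqref{sys} then reads
\begin{equation}\label{ueq}
u_t=\nabla\cdot(\nabla u-u\nabla\Phi)+\mu u(1-u-w),
\end{equation}
and Lemma \ref{deltaw} gives
\begin{equation}\label{g}
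-\Delta\Phi\le g:=\chi|\Delta v|+\xi vw+\xi K.
\end{equation}
We first show that the haptotactic part of $g$ is sublinear in $u$. This is why $\theta_0$ depends neither on $\xi$ nor on the data.

\begin{lem}\label{vw}
We have $[vw]_T\le C(1+[u]_T)^{1-1/q}$ for all $T\in(0,\Tm)$.
\end{lem}

\begin{proof}
From $w_t=-vw$ we get $wv^q=-(wv^{q-1})_t+(q-1)wv^{q-2}v_t$. Multiply by $e^{t-T}$, integrate by parts in time, and drop the nonpositive term at $t=T$. By H\"older's inequality and Lemma \ref{maxreg},
\begin{align*}
\int_0^T\!\!\intO e^{t-T}wv^q
&\le\intO w_0v_0^{q-1}+\int_0^T\!\!\intO e^{t-T}wv^{q-2}\big(v+(q-1)|v_t|\big)\\
&\le C+C\,[w]_T\,[v]_T^{q-2}\big([v]_T+[v_t]_T\big)\le C(1+[u]_T)^{q-1}.
\end{align*}
It remains to note that $(vw)^q\le\|w_0\|_{L^\infty(\Om)}^{q-1}\,wv^q$.
\end{proof}

One testing procedure now yields all the integral bounds that we need.

\begin{lem}\label{Lq}
If $\chi/\mu<\theta_0$, then $[u]_T+[v_t]_T+[vw]_T+[g]_T\le C$ for all $T\in(0,\Tm)$.
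\end{lem}

\begin{proof}
Let $p=q-1$. Testing \eqref{ueq} with $u^{p-1}$ gives
\[
\frac1p\frac{d}{dt}\intO u^p+(p-1)\intO u^{p-2}|\nabla u|^2=-\frac{p-1}{p}\intO u^p\Delta\Phi+\mu\intO u^p(1-u-w).
\]
By \eqref{g}, and since $g\ge0$,
\[
\frac1p\Big(\frac{d}{dt}\intO u^p+\intO u^p\Big)+\mu\intO u^q\le\intO(g+\mu+1)\,u^{q-1}.
\]
We multiply by $e^{t-T}$, integrate over $(0,T)$ and use H\"older's inequality to obtain
\[
\mu[u]_T^q\le[g+\mu+1]_T\,[u]_T^{q-1}+\frac1p\intO u_0^p.
\]
Whenever $[u]_T\ge1$, this and Lemmas \ref{maxreg} and \ref{vw} imply
\[
\mu[u]_T\le\chi[\Delta v]_T+\xi[vw]_T+C\le\chi C_\Om[u]_T+C[u]_T^{1-1/q}.
\]
As $\mu>\chi C_\Om$, it follows that $[u]_T\le C$. The other three bounds follow from the same two lemmas.
\end{proof}

The step to $L^\infty$ is a comparison with the heat equation.

\begin{lem}\label{sup}
If $\chi/\mu<\theta_0$, then $u$ and $v$ are bounded in $\Om\times(0,\Tm)$.
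\end{lem}

\begin{proof}
Let $y:=ue^{-\Phi/2}$, so that $0\le y\le u$ and $\pa_\nu y=0$ on $\pa\Om$. We have
\[
u_t=e^{\Phi/2}\big(y_t+\tfrac12y\Phi_t\big)\qquad\text{and}\qquad \nabla u-u\nabla\Phi=e^{\Phi/2}\big(\nabla y-\tfrac12y\nabla\Phi\big).
\]
In the divergence of the last expression the two terms $\pm\frac12\nabla\Phi\cdot\nabla y$ cancel, so \eqref{ueq} becomes
\[
y_t-\Delta y=y\Big(-\tfrac12\Phi_t-\tfrac12\Delta\Phi-\tfrac14|\nabla\Phi|^2+\mu(1-u-w)\Big).
\]
Here $-\Delta\Phi\le g$ and $-\Phi_t\le\chi|v_t|+\xi vw$. With $f:=g+\chi|v_t|+\xi vw+\mu+1$ we therefore find that
\[
y_t-\Delta y+y\le y(f-\mu u)\le y(f-\mu y)\le\frac{f^2}{4\mu}.
\]
Adding the equation for $v$, we see that $z:=y+v\ge0$ satisfies
\[
z_t-\Delta z+z\le h^2\quad\text{in }\Om,\qquad \pa_\nu z=0\quad\text{on }\pa\Om,\qquad\text{where } h:=\frac{f}{2\sqrt\mu}+u+1.
\]
By Lemma \ref{Lq}, $[h]_T\le C$. The variation-of-constants formula, the positivity of $e^{\sigma\Delta}$, \eqref{heat} and H\"older's inequality yield
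\begin{align*}
\|z(\cdot,T)\|_{L^\infty(\Om)}
&\le\|z(\cdot,0)\|_{L^\infty(\Om)}+C\int_0^Te^{t-T}\big(1+(T-t)^{-N/q}\big)\|h(\cdot,t)\|_{L^q(\Om)}^2\,dt\\
&\le\|z(\cdot,0)\|_{L^\infty(\Om)}+C\Big(\int_0^\infty e^{-\sigma}\big(1+\sigma^{-N/q}\big)^{\frac q{q-2}}d\sigma\Big)^{\frac{q-2}q}[h]_T^2
\end{align*}
for all $T\in(0,\Tm)$. The last integral is finite because $N<q-2$. Thus $y$ and $v$ are bounded. Since $w\le w_0$, the same is true of $\Phi$, and hence of $u=ye^{\Phi/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{sup} and the inequality $0\le w\le w_0$, the unique maximal solution from Lemma \ref{local} is bounded. The last assertion of that lemma then gives $\Tm=\infty$.
\end{proof}

\appendix
\section{Appendix: local existence}

\begin{proof}[Proof of Lemma \ref{local}]
For $u\in C^0(\bar\Om\times[0,T])$ define
\[
v=e^{t(\Delta-1)}v_0+\int_0^te^{(t-s)(\Delta-1)}u\,ds,\qquad V=\int_0^tv\,ds,\qquad w=w_0e^{-V},\qquad\Phi=\chi v+\xi w,
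\]
and consider the equation
\begin{equation}\label{mild}
u=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\big\{-\nabla\cdot(u\nabla\Phi)+\mu u(1-u-w)\big\}\,ds.
\end{equation}
The Neumann heat semigroup is strongly continuous on $C^0(\bar\Om)$ and on $W^{1,r}(\Om)$. For $t\le1$ it satisfies (see \cite[Lemma 1.3]{W10b})
\[
\|e^{t\Delta}\varphi\|_{W^{1,r}(\Om)}\le Ct^{-\frac12}\|\varphi\|_{L^r(\Om)},\qquad
\|e^{t\Delta}\nabla\cdot F\|_{L^\infty(\Om)}\le Ct^{-\frac12-\frac N{2r}}\|F\|_{L^r(\Om)}.
\]
As $W^{1,r}(\Om)$ is a Banach algebra, the maps $u\mapsto v$ and $u\mapsto w$ into $C^0([0,T];W^{1,r}(\Om))$ are bounded and Lipschitz on bounded sets, uniformly for $T\le1$. Since $\frac12+\frac N{2r}<1$, the right-hand side of \eqref{mild} is a contraction of the closed ball of radius $\|u_0\|_{L^\infty(\Om)}+1$, provided that $T$ is small in terms of $\|u_0\|_{L^\infty(\Om)}+\|v_0\|_{W^{1,r}(\Om)}+\|w_0\|_{W^{1,r}(\Om)}$. This gives a unique maximal solution of \eqref{mild}. If $u$ is bounded on a finite time interval, then $v$ and $w$ are bounded in $W^{1,r}(\Om)$ on that interval, and the solution can be continued. Every classical solution in the stated class satisfies \eqref{mild}, which proves uniqueness.

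Now fix $0<\beta<\min\{\alpha,1-\frac Nr\}$. Measuring $e^{t\Delta}\varphi$ and $e^{t\Delta}\nabla\cdot F$ in $C^\beta(\bar\Om)$ rather than $L^\infty(\Om)$ costs a factor $t^{-\beta/2}$. Hence \eqref{mild} shows that $u$ is locally of class $C^{\beta,\beta/2}$ in $\bar\Om\times(0,\Tm)$, and that $\|u(\cdot,t)\|_{C^\beta(\bar\Om)}=O(t^{-\beta/2})$ as $t\to0$. By parabolic Schauder theory \cite{LSU}, $v$ is locally of class $C^{2+\beta,1+\beta/2}$ in the same set. Moreover,
\[
V-\Delta V=v_0-v+\int_0^tu\,ds\quad\text{in }\Om,\qquad\pa_\nu V=0\quad\text{on }\pa\Om,
\]
and the right-hand side belongs to $C^0([0,\Tm);C^\beta(\bar\Om))$. Elliptic Schauder estimates give $V\in C^0([0,\Tm);C^{2+\beta}(\bar\Om))$. So $w$ has the stated regularity, and $\pa_\nu w=0$. For $t>0$, the coefficients $\nabla\Phi$ and $\Delta\Phi$ of the equation for $u$ are now locally H\"older continuous, and Schauder theory shows that $u$ is a classical solution with $\pa_\nu u=0$.

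Finally, let $u_-=\max\{-u,0\}$. On $(0,T)$ with $T<\Tm$, testing with $u_-$ gives
\[
\frac12\frac d{dt}\intO u_-^2+\intO|\nabla u_-|^2\le C\|u_-\|_{L^{2r/(r-2)}(\Om)}\|\nabla u_-\|_{L^2(\Om)}+C\intO u_-^2\le\intO|\nabla u_-|^2+C\intO u_-^2,
\]
where $C$ may depend on $T$. Here we used the bound for $\nabla\Phi$ in $L^r(\Om)$ and the compactness of the embedding $W^{1,2}(\Om)\subset L^{2r/(r-2)}(\Om)$. Gronwall's lemma yields $u\ge0$, and consequently $v\ge0$ and $0\le w\le w_0$.
\end{proof}

\end{document}
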